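\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Exact Minimal Length Effects on Tunnelling from Spherically Symmetric Black Holes and the Mass of the Remnant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the deformed Hamilton-Jacobi equation of Mu, Wang and Yang without expanding in the minimal length $L_f$. The tunnelling exponent is obtained as a function of the frequency, mass and angular momentum of the emitted particle. We show that the perturbative series converges to it for small $L_f$, and that its low frequency limit has a closed form common to all metrics considered. A particle whose mass or angular momentum is too large has no real trajectory behind the horizon, and so has no state to tunnel from. This changes the end of the evaporation. If the emitted quanta are massless and their smallest angular momentum is $\ell\hbar>0$, a Schwarzschild black hole does not shrink to zero mass, as it does at first order. It tends to a remnant of radius $\ell L_f\coth(\pi/2)$, and its excess mass decays as $1/\ln^2t$.
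\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quantum effects make black holes radiate \cite{Hawking}. The radiation can be described as tunnelling through the horizon, either along null geodesics \cite{KW} or by the Hamilton-Jacobi method \cite{SP,ANVZ}. In the second approach the temperature is read off from the imaginary part of the action, which comes from a pole of the radial momentum at the horizon.

Many approaches to quantum gravity suggest a minimal length, which is often modelled by a generalized uncertainty principle (GUP) \cite{KMM}. In the model of Ref.~\cite{Hoss}, momentum and energy are unbounded, but the wave vector and the frequency saturate:
\begin{equation}
L_fk=\tanh\frac{p}{M_f},\qquad L_f\omega=\tanh\frac{E}{M_f},\qquad L_fM_f=\hbar. \label{model}
\end{equation}
Mu, Wang and Yang \cite{MWY} applied the Hamilton-Jacobi method to this model at first order in $1/M_f^2$. For a particle of mass $m$ and angular momentum $L$ they found
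\begin{equation}
T=\frac{T_0}{1+\left(m^2+L^2/r_h^2\right)/3M_f^2}, \label{first}
\end{equation}
where $T_0$ is the Hawking temperature and $r_h$ is the horizon radius. We have restored the factor $1/3$ that they omit. They concluded that a Schwarzschild black hole loses all its mass, with $M\sim1/t$, and left open whether the higher orders produce a remnant.

Remnants have been inferred from uncertainty estimates of the temperature \cite{ACS,Nouicer} and from first order tunnelling rates \cite{CWY}. An infinite evaporation time with zero final mass also occurs for a negative GUP parameter \cite{Ong}. The closest work on higher orders is that of Tao, Wang and Yang \cite{TWY}, who treated isotropic dispersion relations in the static frame. They computed the exponent to $\mathcal{O}(M_f^{-2})$ for massive particles, and as a formal series to all orders for massless ones. Their calculation assumes that the deformation creates no singularity off the real $r$ axis. The free-fall frame was treated in the same way in Ref.~\cite{WYY}. Two features that we shall meet are known from analogue gravity: dispersion displaces the point at which tunnelling takes place \cite{DLS}, and emission ends at frequencies for which no partner mode exists \cite{MP}.

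In this paper, we keep the full relation (\ref{model}). We obtain the exact exponent, eqn.~(\ref{exact}), and prove for this model both the convergence of the series and the assumption of Ref.~\cite{TWY}. We then answer the question left open in Ref.~\cite{MWY}: the remnant exists when all emitted modes carry angular momentum, and its mass and the approach to it are given by eqns.~(\ref{Mc}) and (\ref{law}). Throughout, ``exact'' refers to the dependence on $M_f$. As in Ref.~\cite{MWY}, we work at leading WKB order on a fixed background.

Section \ref{Sec:HJ} gives the unexpanded Hamilton-Jacobi equation and determines which modes exist behind the horizon. Section \ref{Sec:QT} computes the tunnelling rate. Section \ref{Sec:TBH} treats the temperature and evaporation of a Schwarzschild black hole, and section \ref{Sec:Con} contains our conclusion. We use $c=G=1$ and $\hbar=m_p^2$, and set $M_f=1$ except where it is displayed.

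\section{Deformed Hamilton-Jacobi Equations}
\label{Sec:HJ}

We take the metric
\begin{equation}
ds^2=f(r)dt^2-\frac{dr^2}{f(r)}-r^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right),
\end{equation}
with $f$ real analytic, $f(r_h)=0$ and $f'(r_h)>0$. In Ref.~\cite{MWY}, eqn.~(\ref{model}) is imposed on each component of the momentum in the static frame. At leading WKB order, scalars and fermions then both obey $E^2=p^2+m^2$, evaluated on the local components of the gradient of the action $I$. Without any expansion, this reads
\begin{equation}
g\!\left(\frac{(\partial_tI)^2}{f}\right)-g\!\left(f(\partial_rI)^2\right)-g\!\left(\frac{(\partial_\theta I)^2}{r^2}\right)-g\!\left(\frac{(\partial_\phi I)^2}{r^2\sin^2\theta}\right)=m^2, \label{HJ}
\end{equation}
where
\begin{equation}
g(x)=\artanh^2\sqrt{x}=x+\tfrac23x^2+\cdots
\end{equation}
is analytic in the plane cut along $[1,\infty)$. The first two terms of $g$ give the equation of Ref.~\cite{MWY}.

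We choose the axes so that the particle moves in the equatorial plane. This is consistent because eqn.~(\ref{HJ}) is even in $\partial_\theta I$ and invariant under $\theta\to\pi-\theta$. With $I=-\omega t+W(r)+L\phi$ and $p_r=W'$, we have
\begin{equation}
g(fp_r^2)=-Z(r),\qquad Z=\mu^2-g\!\left(\frac{\omega^2}{f}\right),\qquad \mu^2(r)=m^2+\artanh^2\frac Lr. \label{Z}
\end{equation}
The outgoing solution is
\begin{equation}
p_r=\frac{\tanh p}{\sqrt f},\qquad p=\sqrt{-Z}. \label{pr}
\end{equation}
We write $s=\mu(r_h)$. If $s=0$, then $p_r=\omega/f$ and there is no correction at any order. We therefore assume $s>0$.

We shall use the representation
\begin{equation}
-g(1/\xi)=\int_0^1\frac{\artanh\sqrt y}{y-\xi}\,dy,\qquad \xi\notin[0,1]. \label{rep}
\end{equation}
It holds because both sides vanish at infinity, grow at most like a power of a logarithm at the ends of the cut, and have imaginary part $\pi\artanh\sqrt\xi$ on its upper side. The weight in eqn.~(\ref{rep}) is positive and has integral $1$.

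\textbf{Open and Closed Modes:} Behind the horizon $f<0$. Since $g(-y^2)=-\arctan^2y$, eqn.~(\ref{Z}) becomes
\begin{equation}
\arctan^2\left(\sqrt{|f|}\,p_r\right)=Z=\chi^2+\mu^2,\qquad \chi=\arctan\frac{\omega}{\sqrt{|f|}}. \label{inside}
\end{equation}
The left side is bounded. Hence a real $p_r$ exists at $r$ if and only if $L<r$ and $Z(r)<\pi^2/4$. We call a mode \emph{open} if this happens somewhere behind the horizon, and \emph{closed} otherwise.

For $r<r_h$ we have $Z>\mu^2\geq s^2$, while $\chi\to0$ as $\omega\to0$ at fixed $r$. So, for every metric, open modes with given $m$ and $L$ exist if and only if $L<r_h$ and $s<\pi/2$. With $M_f$ restored, the last condition is
\begin{equation}
\frac{m^2}{M_f^2}+\artanh^2\frac{L}{M_fr_h}<\frac{\pi^2}{4}. \label{open}
\end{equation}

For an open mode, let $r_*$ be the upper end of the allowed region behind the horizon. Then $Z(r_*)=\pi^2/4$, and $r_*<r_h$ because $Z(r_h)=\pi^2/4+s^2$.

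For the Schwarzschild metric, put $x=-f=r_h/r-1$ and $q=L/r_h$. Then $\mu^2=m^2+\artanh^2[q(1+x)]$ is convex in $x$, and $\chi^2$ is strictly convex by eqn.~(\ref{rep}). The allowed region is thus an interval, and $Z'(r_*)>0$. The open modes are those with
\begin{equation}
\omega<\omega_c=\sup_{x>0,\ \mu<\pi/2}\sqrt x\,\tan\sqrt{\pi^2/4-\mu^2}. \label{wc}
\end{equation}

\section{Quantum Tunnelling}
\label{Sec:QT}

Outside the horizon, the local frequency $\omega/\sqrt f$ reaches its bound at the radius $r_\omega$ where $f=\omega^2$. An open mode must therefore tunnel across the interval $(r_*,r_\omega)$. We assume that $r_\omega$ exists, that $f'>0$ on $[r_*,r_\omega]$, and that $Z'(r_*)>0$. For the Schwarzschild metric this covers all open modes with $\omega<1$, which is also the condition for propagation at infinity.

With the usual prescription, we continue eqn.~(\ref{pr}) below the real axis and define
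\begin{equation}
\im W=\im\int_{r_-}^{r_+}p_r(r-i0)\,dr\equiv\frac{\pi\omega}{f'(r_h)}\,B, \label{defB}
\end{equation}
where $r_-$ is slightly less than $r_*$ and $r_+$ is slightly greater than $r_\omega$. Following Ref.~\cite{MWY}, we add the temporal contribution $2\pi\omega/f'(r_h)$ \cite{APS} to the spatial contribution $2\im W$. The rate is then $\Gamma\propto e^{-\omega/T}$, with
\begin{equation}
T=\frac{2T_0}{1+B},\qquad T_0=\frac{\hbar f'(r_h)}{4\pi}. \label{T}
\end{equation}
The prescription of Ref.~\cite{TWY} gives $T=T_0/B$ instead. Our conclusions hold for both. A closed mode has no initial state behind the horizon, and we assign it $\Gamma=0$.

\textbf{Exact Exponent:} We claim that
\begin{equation}
\im W=\frac{\pi^2}{\sqrt{|f(r_*)|}\,Z'(r_*)}+\int_{r_h}^{r_\omega}\frac{dr}{\sqrt f}\,\im\tanh\sqrt{\left(a+\frac{i\pi}{2}\right)^2-\mu^2}, \label{exact}
\end{equation}
where $a=\artanh(\sqrt f/\omega)$ and the root lies in the first quadrant. To see this, let $\varepsilon=\artanh(\omega/\sqrt f)$, so that $p^2=\varepsilon^2-\mu^2$, and follow the path inwards.
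\begin{enumerate}
\item On $(r_\omega,r_+]$, $p_r$ is real. As $r\to r_\omega$ from the lower half plane, $\re p\to\infty$ and $\tanh p\to1$.
\item On $(r_h,r_\omega)$, $\varepsilon=a+i\pi/2$. Thus $\im p^2=\pi a>0$, and $\tanh p$ is finite. This part gives the integral in eqn.~(\ref{exact}).
\item On $[r_-,r_h)$, $\sqrt f=-i\sqrt{|f|}$ and $p=i\sqrt Z$, so $p_r=-\tan\sqrt Z/\sqrt{|f|}$ is real. On $(r_*,r_h]$ we have $\chi\leq\pi/2$ and $\mu\leq\mu(r_*)<\pi/2$, so $Z<\pi^2/2$. Also $Z\geq\pi^2/4$ there. If $Z$ touched $\pi^2/4$ again the continuation would be singular, and we exclude this non-generic case, which convexity rules out for the Schwarzschild metric. The only pole is then at $r_*$, with residue $\pi/(\sqrt{|f|}Z')$. Passing below it gives the first term of eqn.~(\ref{exact}).
\end{enumerate}
At $r_h$ itself $\tanh p$ is bounded, and $p_r$ has only an integrable singularity. The same three facts show that the path can be moved slightly into the lower half plane. There the integrand is analytic in $\omega$, $m$ and $L$, so $\im W$ is real analytic in these parameters.

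Using $\chi$ as the variable inside and $a$ outside, and setting $w=f'(r_h)/f'(r)$, we can write eqn.~(\ref{exact}) as $B=B_{\rm pole}-B_{\rm layer}$, where
\begin{equation}
B_{\rm pole}=\left.\frac{2\pi w}{\sin^2\chi\;dZ/d\chi}\right|_{r_*},\qquad
B_{\rm layer}=-\frac2\pi\int_0^\infty w\sech^2a\,\im\tanh p\;da. \label{split}
\end{equation}

\textbf{Relation to Perturbation Theory:} Refs.~\cite{MWY,TWY} expand $p_r$ in $\lambda^2=1/M_f^2$ and take $\pi$ times the residue of each term at $r_h$. We now show that this series converges to eqn.~(\ref{exact}) for small $\lambda$. As in Ref.~\cite{TWY}, we use a semicircle of fixed radius.

Restoring $\lambda$ means multiplying $\omega$, $m$, $L$ and $p_r$ by $\lambda$. Take $\zeta=f/\omega^2$ as a complex coordinate on a disc around the horizon. Then $Z=\mu^2-g(\lambda^2/\zeta)$. There is a constant $C$ such that $|\mu^2|$ and $|d\mu^2/d\zeta|$ are at most $C|\lambda|^2$ on the disc for all small $\lambda$. Choose a smaller radius $R$ with $2CR<1$ and $4CR^2<1$.

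For real $\lambda$ with $\lambda^2<R$, and for $|\zeta|\leq R$, eqn.~(\ref{rep}) gives
\begin{equation}
\frac{\im Z}{\im\zeta}\geq\frac{\lambda^2}{(\lambda^2+|\zeta|)^2}-C\lambda^2>0. \label{pick}
\end{equation}
The function $\tanh\sqrt{-Z}$ can be singular only where $Z$ is real. Hence $p_r$ has no singularity in the open lower half disc, which is the assumption made in Ref.~\cite{TWY}.

The same estimate shows that $Z$ increases along the real diameter outside $[0,\lambda^2]$. For small $\lambda$ we have $0<Z<\pi^2/4$ at $\zeta=-R$ and $Z<0$ at $\zeta=R$. So the mode is open, and $p_r$ is real on the diameter outside $[r_*,r_\omega]$. By Cauchy's theorem, $\im W$ equals the imaginary part of the integral over the lower semicircle $|\zeta|=R$. On this circle,
\begin{equation}
p_r=\frac\omega f\,\frac{\tanh p}{p}\sqrt{-\frac{\zeta Z}{\lambda^2}},\qquad
-\frac{\zeta Z}{\lambda^2}=1-\zeta\left(m^2+\frac{L^2}{r^2}\right)+\mathcal O(\lambda^2).
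\end{equation}
Since $CR<1/2$, this is analytic in $\lambda^2$ near zero, uniformly on the circle, and may be integrated term by term. Each term is meromorphic in the disc, real on the real axis, and has its only pole at $r_h$. It therefore contributes $\pi$ times its residue, which proves the claim.

For the Schwarzschild metric, an open mode stays open when $\lambda$ is decreased. Eqn.~(\ref{exact}) is therefore the analytic continuation of the series to all open modes with $\omega<1$. The derivations of eqn.~(\ref{exact}) and of the convergence also apply to a particle of charge $e$ in a potential $\Phi$. One replaces $\omega$ by $\omega-e\Phi(r)>0$ and requires $f/(\omega-e\Phi)^2$ to have positive derivative.

\textbf{Low Frequency Limit:} For every metric and for $0<s<\pi/2$,
\begin{equation}
\lim_{\omega\to0}B=B_0(s)=\frac2\pi\int_0^{\pi/2}\frac{s\cos\alpha\,\coth(s\cos\alpha)}{\cos^2(s\sin\alpha)}\,d\alpha. \label{B0}
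\end{equation}
Indeed, $r-r_h=\mathcal O(\omega^2)$ at fixed $\chi>0$ and throughout the layer. Hence $w\to1$, $\mu\to s$, and $\chi(r_*)$ tends to
\begin{equation}
\chi_0=\sqrt{\pi^2/4-s^2}.
\end{equation}
The integrand of $B_{\rm layer}$ is bounded by a multiple of $\sech^2a$, so the limit is eqn.~(\ref{split}) with $w=1$ and $\mu=s$. Since $\sqrt f=\omega\coth\varepsilon$, this limit equals
\begin{equation}
\frac2\pi\im\int_{i\chi_-}^{\varepsilon_+}\tanh p\;d(\coth\varepsilon)
=\frac2\pi\im\int_{\varepsilon_+}^{i\chi_-}\varepsilon\coth\varepsilon\,\sech^2p\,\frac{d\varepsilon}{p},
\end{equation}
where $p^2=\varepsilon^2-s^2$, $0<\chi_-<\chi_0$ and $\varepsilon_+>s$. The boundary terms of the integration by parts are real.

The path lies in the half strip $\re\varepsilon>0$, $0<\im\varepsilon<\pi/2$, where the integrand is analytic. We collapse it onto the real axis from $\varepsilon_+$ to $0$ and the imaginary axis from $0$ to $i\chi_-$. Only $0<\varepsilon<s$ contributes an imaginary part. Putting $\varepsilon=s\cos\alpha$ and $p=is\sin\alpha$ there gives eqn.~(\ref{B0}).

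Expanding the integrand for small $s$, and near $\alpha=\pi/2$ for $s\to\pi/2$, we find
\begin{equation}
B_0=1+\frac23s^2+\frac{17}{60}s^4+\cdots,\qquad B_0\sim\frac{1}{\sqrt\pi}\left(\frac\pi2-s\right)^{-3/2}.
\end{equation}
The $s^2$ term, inserted in eqn.~(\ref{T}), reproduces eqn.~(\ref{first}). The second formula shows that the temperature vanishes precisely at the boundary of the region (\ref{open}). No finite order of the series has this zero, since each term is finite for all $r_h>0$.

\section{Thermodynamics of Black Holes}
\label{Sec:TBH}

We now take $f=1-2M/r$ and, as in Ref.~\cite{MWY}, massless particles. Then
\begin{equation}
w=(1-f)^{-2},\qquad \mu=\artanh[q(1-f)],\qquad q=\frac{L}{r_h}=\tanh s.
\end{equation}

\textbf{Temperature:} Let $\tau=4s^2/\pi^2\in(0,1)$. For every open mode with $\omega<1$, we shall show that
\begin{equation}
B_{\rm pole}\geq\frac{\pi}{\chi_0\sin^2\chi_0}\geq\frac{2}{\sqrt{1-\tau}},\qquad
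0<B_{\rm layer}\leq\sqrt{1+\tau}+\frac{\tau(1+\tau)}{2}. \label{bounds}
\end{equation}
Since $(1-\tau)^{-1/2}\geq1+\tau/2+3\tau^2/8$ and $\sqrt{1+\tau}\leq1+\tau/2$, these bounds imply
\begin{equation}
B\geq1+\frac{\tau^2}{4},\qquad\text{and hence}\qquad 0<T<T_0. \label{colder}
\end{equation}
Thus the minimal length lowers the temperature of every such mode, at every frequency and for every value of $M_f$.

For the pole term, put $x=\omega^2\cot^2\chi$ and $\nu=x/(1+x)$. Then $w=(1-\nu)^2$ and
\begin{equation}
\frac{dZ}{d\chi}=2\chi(1-A\nu),\qquad A=\frac{\mu\sinh2\mu}{\chi\sin\chi\cos\chi}.
\end{equation}
At $r_*$ this derivative is positive, and $\mu^2=(\pi/2-\chi)(\pi/2+\chi)\geq2\chi\cos\chi$. Hence $A\geq4$ and $(1-\nu)^2\geq1-A\nu$. It follows that $B_{\rm pole}\geq\pi/(\chi\sin^2\chi)$. Finally, $\chi(r_*)\leq\chi_0$ because $\mu(r_*)\geq s$. This proves the first bound.

For the layer, write $p=u+iv$. The equation $p^2=(a+i\pi/2)^2-\mu^2$ gives
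\begin{equation}
u=\frac{\pi a}{2v},\qquad\left(v^2-\frac{\pi^2}{4}\right)\left(1+\frac{a^2}{v^2}\right)=\mu^2.
\end{equation}
The left side of the second equation increases with $v$ and with $a$, while $\mu\leq s$ decreases with $a$. So $v$ decreases with $a$. With $\delta=v-\pi/2$ and $\sigma=\sqrt{1+\tau}$, we obtain
\begin{equation}
v\leq\frac{\pi\sigma}{2},\qquad 0<\delta\leq\frac{\mu^2}{\pi},\qquad u\geq\frac a\sigma,\qquad\frac{du}{da}\geq\frac1\sigma.
\end{equation}
Now $\tanh p=\coth(u+i\delta)$ has non-negative real part, and
\begin{equation}
K\equiv-\im\tanh p=\frac{\sin\delta\cos\delta}{\sinh^2u+\sin^2\delta}>0.
\end{equation}
The angle $\Theta=\arg\sinh(u+i\delta)$ lies in $(0,\pi/2]$ and satisfies
\begin{equation}
\frac{d\Theta}{da}=-K\frac{du}{da}+\frac{d\delta}{da}\re\tanh p\leq-\frac K\sigma.
\end{equation}
Therefore $\int_0^\infty K\,da\leq\pi\sigma/2$.

It remains to include the weight $h=w\sech^2a$. As $f=\omega^2\tanh^2a$ and $\omega<1$, we have $h\leq\cosh^2a$, so $h-1\leq h\tanh^2a$. Convexity of $\artanh$ gives $\mu\leq(1-f)s$, so $w\delta\leq s^2/\pi$. Together with $K\leq\delta\sigma^2/a^2$, this yields
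\begin{equation}
hK\leq K+\frac{\sigma^2s^2}{\pi}\sech^2a.
\end{equation}
Integration over $a$ gives the second bound in eqn.~(\ref{bounds}).

In particular $B_{\rm layer}\leq1+\sqrt2$. If $\omega_c<1$, then $Z'(r_*)\to0$ and $B\to\infty$ as $\omega\to\omega_c$. The rate thus joins continuously onto the value zero assigned to closed modes.

\textbf{Luminosity:} Suppose that finitely many massless species are emitted, with a discrete spectrum of angular momenta whose smallest value is $\ell\hbar$. Detailed balance and mode counting \cite{Page,MWY} give
\begin{equation}
\mathcal L=\sum_{\text{partial waves}}\int_0^{\min(1,\omega_c)}\frac{d\omega}{2\pi\hbar}\,\omega\,e^{-S}\,n\!\left(\frac\omega T\right),\qquad n(x)=\frac{1}{e^x\mp1}, \label{lum}
\end{equation}
where the sum includes degeneracies. We compute the greybody factor $e^{-S}$ from the same Hamilton-Jacobi equation:
\begin{equation}
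S=\frac2\hbar\int_{r>r_\omega,\ Z>0}\frac{\tan\sqrt Z}{\sqrt f}\,dr. \label{S}
\end{equation}
The barrier $Z>0$ is the region $L^2f/r^2>\omega^2$. For $L^2\leq27M^2\omega^2$ it is absent and $e^{-S}=1$, as in geometric optics.

If $\ell=0$, the lowest partial wave has $T=T_0$ and $S=0$. The luminosity then stays bounded away from zero as $M$ decreases, and the black hole disappears in finite time.

From now on let $\ell>0$. This is the case for fields with spin when $L$ is the total angular momentum. It is also the case for scalars with the WKB rule $L=(l+\frac12)\hbar$ used in Ref.~\cite{TWY}. By eqn.~(\ref{open}), all modes are closed once $M\leq M_c$, where
\begin{equation}
M_c=\frac{\ell\,m_p^2}{2M_f}\coth\frac\pi2,\qquad r_c=2M_c=\ell L_f\coth\frac\pi2. \label{Mc}
\end{equation}
No choice of greybody factor allows the mass to fall below $M_c$.

On a compact range of $M>M_c$, only finitely many partial waves are open, and $\omega n\leq T_0$ by eqn.~(\ref{colder}). The low frequency modes of the lowest partial wave give a positive contribution. Hence $\mathcal L$ lies between two positive constants on such a range, and the solution of $dM/dt=-\mathcal L$ tends to $M_c$.

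\textbf{Final Stage:} Close to $M_c$ only $L=\ell\hbar$ is open. Define
\begin{equation}
\Delta=\frac\pi2-s,\qquad b=\sinh\frac\pi2\cosh\frac\pi2,\qquad\Lambda=\frac{\pi r_c}{\hbar\sqrt{b\Delta}}.
\end{equation}
From $\tanh s=L/2M$ we have $\Delta\sim b(M-M_c)/M_c$. We shall prove that
\begin{equation}
\ln\mathcal L=-2\Lambda\,[1+o(1)]\qquad(\Delta\to0). \label{lnL}
\end{equation}

Introduce the scaled variables $Y$ and $\eta$ by $f=\Delta Y/2b$ and $\omega=\frac12\eta\Delta\sqrt{\pi/b}$. Since $\mu=s-f\sinh s\cosh s+\mathcal O(f^2)$,
\begin{equation}
\frac{\pi^2/4-Z}{\pi\Delta}\to D(Y)=1+\frac12\left(Y+\frac{\eta^2}{Y}\right). \label{D}
\end{equation}
The convergence, including that of the first derivative, is uniform for bounded $\eta$ and for $Y$ in compact sets that exclude $0$.

We first bound $\mathcal L$ from above. Eqn.~(\ref{bounds}) gives $B\geq\pi/\chi_0^3-1-\sqrt2$, with $\chi_0^2\sim\pi\Delta$. Hence, uniformly over open modes,
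\begin{equation}
\frac\omega T\geq\frac{2\pi r_h\omega B}{\hbar}\geq\eta\Lambda\,[1-o(1)]. \label{low1}
\end{equation}
In eqn.~(\ref{S}), keep only $1/N\leq Y\leq N$, where $\tan\sqrt Z\sim1/(\Delta D)$, and afterwards let $N\to\infty$. Uniformly for $\eta\leq2$, this gives
\begin{equation}
S\geq[1-o(1)]\,\frac{\sqrt2\,\Lambda}{\pi}\int_0^\infty\frac{dY}{\sqrt Y\,D(Y)}=[1-o(1)]\,\frac{2\Lambda}{\sqrt{1+\eta}}. \label{low2}
\end{equation}
The integral follows from $Y=z^2$ and $D=1+\eta+\frac12(z-\eta/z)^2$.

Now $\eta+2/\sqrt{1+\eta}\geq2$, and for $\eta>2$ eqn.~(\ref{low1}) alone suffices. Thus $\omega/T+S\geq2\Lambda[1-o(1)]$ for all open modes. Since $\omega n(\omega/T)\leq(\omega+T)e^{-\omega/T}$, we obtain $\ln\mathcal L\leq-2\Lambda[1-o(1)]$.

For the opposite bound, keep only $\eta_0\leq\eta\leq2\eta_0$, with $\eta_0$ small and fixed. By eqn.~(\ref{D}) these modes are open. Their pole tends to $Y_*=-1+\sqrt{1-\eta^2}$, where $dZ/df\to2\pi b\sqrt{1-\eta^2}/|Y_*|$. The layer and temporal terms contribute only $\mathcal O(\Delta)$ to $\omega/T$. Eqn.~(\ref{exact}) therefore gives
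\begin{equation}
\frac\omega T=\Lambda\left[\frac{1}{\sqrt{1-\eta}}-\frac{1}{\sqrt{1+\eta}}+o(1)\right]=\Lambda\,[\mathcal O(\eta_0)+o(1)].
\end{equation}

To bound $S$, use $Z\leq\mu^2$ and split the barrier at a small fixed value $f=f_1$. For $f<f_1$ we have $\tan\mu\leq1/(\Delta+b_1f)$, where $b_1$ is the minimum of $|d\mu/df|$ on $[0,f_1]$. This part of $S$ is at most
\begin{equation}
\frac{2r_h}{\hbar(1-f_1)^2}\int_0^\infty\frac{df}{\sqrt f\,(\Delta+b_1f)}=\frac{2\pi r_h}{\hbar(1-f_1)^2\sqrt{b_1\Delta}}.
\end{equation}
For $f>f_1$ the integrand is $\mathcal O(1/r)$, and the barrier ends before $r=L/\omega$. This part is $\mathcal O(\ln\Delta^{-1})$. Since $b_1\to b$ when $\Delta$ and $f_1$ tend to zero, $S\leq2\Lambda[1+o(1)]$.

Finally, $n(x)\geq e^{-x}/2$, and the remaining factors in eqn.~(\ref{lum}) are powers of $\Delta$. Letting $\eta_0\to0$ completes the proof of eqn.~(\ref{lnL}). The prescription $T=T_0/B$ only doubles the leading value of $\omega/T$, so it leaves both bounds unchanged.

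In terms of the mass, eqn.~(\ref{lnL}) reads
\begin{equation}
\ln\mathcal L\sim-\frac{2\pi\ell}{\sinh^2(\pi/2)}\sqrt{\frac{M_c}{M-M_c}}.
\end{equation}
The elapsed time $t=\int_M^{M_i}dM'/\mathcal L(M')$, with $M_i$ the initial mass, then satisfies $\ln t\sim-\ln\mathcal L(M)$. Therefore
\begin{equation}
M(t)=M_c\left[1+\left(\frac{2\pi\ell}{\sinh^2(\pi/2)}\right)^2\frac{1+o(1)}{\ln^2t}\right],\qquad t\to\infty. \label{law}
\end{equation}
This replaces the law $M\sim1/t$ of Ref.~\cite{MWY}. That law was obtained by truncating $g$, which removes the bound in eqn.~(\ref{inside}), and by treating the angular momentum as a continuous variable that starts at zero.

\section{Conclusion}
\label{Sec:Con}

We have computed the tunnelling exponent of the model (\ref{model}) exactly in the minimal length. The pole at the horizon is replaced by a pole behind it and a layer outside it, and their sum is the analytic continuation of a convergent perturbative series. The exact equation also has a threshold, eqn.~(\ref{open}), which no finite order of that series shows. For massless emission with smallest angular momentum $\ell\hbar>0$, a Schwarzschild black hole ends as a remnant of radius $\ell L_f\coth(\pi/2)$, which it approaches as $1/\ln^2t$.

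These are results about the model of Ref.~\cite{MWY}, and they have the following limits.
\begin{enumerate}
\item The remnant has a radius of order $L_f$. Corrections to the WKB approximation and back-reaction, which we have not included, need not be small there.
\item Setting the rate of closed modes to zero is a physical input. It is supported by the absence of a real interior solution and by the continuity of the rate at threshold. A light particle with $L=0$ is never closed, and would allow the evaporation to continue.
\item The dependence on $L$ comes from deforming each component of the momentum separately. If only its magnitude is deformed, massless particles obey the ordinary equation. The existence of a threshold does not depend on our choice of axes: by convexity of $g$, the two angular terms in eqn.~(\ref{HJ}) sum to at least $2g(L^2/2r^2)$ for any orientation. Its numerical value does depend on that choice.
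\item The inequality (\ref{colder}) is proved only for massless particles, and it fails for masses close to $\pi M_f/2$.\footnote{For $L=0$, fixed $\omega$ and $m\to\pi/2$, eqn.~(\ref{split}) gives $B_{\rm pole}\sim\pi\chi_0/\omega^4\to0$, while $B_{\rm layer}$ stays positive.}
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{KW} P.~Kraus and F.~Wilczek, Nucl. Phys. B \textbf{433}, 403 (1995).
\bibitem{SP} K.~Srinivasan and T.~Padmanabhan, Phys. Rev. D \textbf{60}, 024007 (1999).
\bibitem{ANVZ} M.~Angheben, M.~Nadalini, L.~Vanzo and S.~Zerbini, JHEP \textbf{05}, 014 (2005).
\bibitem{KMM} A.~Kempf, G.~Mangano and R.~B.~Mann, Phys. Rev. D \textbf{52}, 1108 (1995).
\bibitem{Hoss} S.~Hossenfelder, M.~Bleicher, S.~Hofmann, J.~Ruppert, S.~Scherer and H.~St\"ocker, Phys. Lett. B \textbf{575}, 85 (2003), arXiv:hep-th/0305262.
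\bibitem{MWY} B.~Mu, P.~Wang and H.~Yang, ``Minimal length effects on tunnelling from spherically symmetric black holes,'' arXiv:1501.06025.
\bibitem{ACS} R.~J.~Adler, P.~Chen and D.~I.~Santiago, Gen. Rel. Grav. \textbf{33}, 2101 (2001), arXiv:gr-qc/0106080.
\bibitem{Nouicer} K.~Nouicer, ``Quantum-corrected black hole thermodynamics to all orders in the Planck length,'' arXiv:0704.1261.
\bibitem{CWY} D.~Chen, H.~Wu and H.~Yang, ``Fermion's tunnelling with effects of quantum gravity,'' arXiv:1305.7104.
\bibitem{Ong} Y.~C.~Ong, JHEP \textbf{10}, 195 (2018), arXiv:1806.03691.
\bibitem{TWY} J.~Tao, P.~Wang and H.~Yang, ``Black hole radiation with modified dispersion relation in tunneling paradigm: static frame,'' arXiv:1505.03045.
\bibitem{WYY} P.~Wang, H.~Yang and S.~Ying, ``Black hole radiation with modified dispersion relation in tunneling paradigm: free-fall frame,'' arXiv:1505.04568.
\bibitem{DLS} F.~Del~Porro, S.~Liberati and M.~Schneider, ``Hawking radiation with dispersion: reconciling the Bogoliubov and tunneling approaches,'' arXiv:2604.24861.
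\bibitem{MP} J.~Macher and R.~Parentani, Phys. Rev. D \textbf{79}, 124008 (2009), arXiv:0903.2224.
\bibitem{APS} E.~T.~Akhmedov, T.~Pilling and D.~Singleton, Int. J. Mod. Phys. D \textbf{17}, 2453 (2008).
\bibitem{Page} D.~N.~Page, Phys. Rev. D \textbf{13}, 198 (1976).
\end{thebibliography}

\end{document}
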